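\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Approximating the Minimum Maximum Sensor Movement\\ for Barrier Coverage in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ mobile sensors in the plane that must form a barrier while the longest move is kept as short as possible. When the barrier is a prescribed segment and the sensing ranges are arbitrary, the problem is polynomial in one dimension but strongly NP-hard in the plane, where only constant-factor and additive approximations were known. We give a $(1+\eps)$-approximation that runs in near-linear time for every fixed $\eps>0$. We then allow the barrier to take any shape, provided that it joins two given points or crosses a given belt. For this problem we give a polynomial-time constant-factor approximation when the ranges are equal or have bounded ratio. For arbitrary ranges, the movement is within a constant factor of the optimum plus the largest range. Finally, we show that barriers of arbitrary shape admit no approximation scheme unless $\mathrm{P}=\mathrm{NP}$, even for equal ranges.
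\end{abstract}

\section{Introduction}

A set of sensors provides \emph{barrier coverage} of a belt if nobody can cross the belt undetected \cite{KLA}. For disk-shaped sensing regions, this means that a chain of overlapping disks runs from one end of the belt to the other. An initial deployment usually leaves gaps, which mobile sensors can close. Each sensor pays for its move from its own battery, so it is natural to minimize the longest move.

Chen, Gu, Li, and Wang \cite{CGLW} solved this problem for arbitrary ranges when the sensors and the barrier lie on a common line. We remove these two restrictions in turn. First the sensors may start anywhere in the plane, and then the barrier may bend.

\subsection{Problem Definitions, Previous Work, and Our Results}

Sensor $i$ starts at $p_i\in\mathbb{R}^2$ and covers the closed disk of radius $r_i>0$ around its current position. We call $r_i$ its \emph{range}. We are also given a length $L>0$ with $L\le\sum_i2r_i$. The \emph{movement} of a solution is the largest distance traveled by a sensor, and $\lambda^*$ is the smallest possible movement.

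In the \emph{segment problem}, the disks must cover $B=[0,L]\times\{0\}$. In its \emph{on-axis model}, the sensors used must end on the $x$-axis. In its \emph{free model}, they may end anywhere.

In the \emph{free-form problem}, there are two \emph{terminals} $A$ and $A'$. They are either the points $(0,0)$ and $(L,0)$, or the lines $x=0$ and $x=L$. The union of the disks must contain a curve from $A$ to $A'$. The second choice of terminals captures a rectangular belt containing the sensors, because projecting the destinations onto the belt preserves a solution and lengthens no move.

For sensors that start on the axis, the segment problem was introduced by Czyzowicz et al.\ \cite{Cz} and is solvable in $O(n^2\log n)$ time \cite{CGLW}. In the plane, the on-axis model is polynomial for equal ranges \cite{LS,LW} and strongly NP-hard for arbitrary ranges \cite{Do}. Guo and Shen \cite{GS} obtained movement $2\lambda^*$, and also $\lambda^*+r_{\max}$, where $r_{\max}$ is the largest range. For the free-form problem we know of no earlier constant-factor approximation, even for equal ranges.

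All input numbers are integers of absolute value at most $U$. Let $\rho$ be the ratio of the largest range to the smallest. We prove the following.
\begin{itemize}
\item The segment problem with arbitrary ranges has a $(1+\eps)$-approximation, in both models, that takes $2^{O(1/\eps^4)}\,n\log n\log\log U$ time (Theorem~\ref{thm:seg}).
\item For the free-form problem, a solution with movement $O(\min\{\rho^3\lambda^*,\ \lambda^*+r_{\max}\})$ can be found in polynomial time (Theorem~\ref{thm:free}).
\item The free-form problem is NP-hard to approximate within $1.11$, even for equal ranges (Theorem~\ref{thm:hard}).
\end{itemize}

\subsection{Related Work}

Saipulla et al.\ \cite{Sa} studied the formation of barriers by sensors of limited mobility. Zhang et al.\ \cite{ZWQ} minimized the movement when the barrier is a horizontal line whose height may be chosen.

Demaine et al.\ \cite{De} introduced a general family of movement problems, including the formation of a path between two terminals. Berman, Demaine, and Zadimoghaddam \cite{BDZ} gave constant-factor approximations for connecting a constant number of stationary terminals by pebbles in a graph. In a graph, every nonzero move is at least as long as an edge. In the plane, $\lambda^*$ can be arbitrarily small compared with the ranges, and that case needs a different method. For recent work on the total movement needed to make an intersection graph connected, see \cite{Ha}.

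\subsection{An Overview of Our Approaches}

An instance may have no sensing length to spare. Small losses then add up along the barrier, so we cannot simply round the lengths.

For the segment problem we round only the places where a sensor may be used. Small sensors are grouped into packets of exactly the same total length, adapting a standard device from scheduling (see, e.g., \cite{AAWY}). After this, only a constant number of objects matter near any point, and dynamic programming applies.

For the free-form problem, the main difficulty is that distant parts of a curve may compete for one sensor. When the ranges are small compared with $\lambda^*$, we follow an idea of \cite{BDZ}: we compute a route that is consistent only locally, and then repair it. The sensors on a discarded loop pay for the shortcut that replaces it. When the ranges are large, no sensor can travel far enough to do this, and slack has to come from bends. We therefore look for a simple path that bends often enough. Finding paths with forbidden transitions is NP-hard in general \cite{Sz}, but we solve the approximate version that we need by shrinking cycles, in the spirit of Edmonds' blossoms \cite{Ed}.

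We work on a real RAM with square roots and floors. It is easy to test whether $\lambda^*=0$. Otherwise $U^{-O(1)}\le\lambda^*\le O(U)$, because some initial gap must be closed and its size is a nonzero algebraic expression in $O(1)$ input numbers. It therefore suffices to give \emph{decision procedures}. Given $\lambda$, such a procedure either fails or returns a solution whose movement is bounded in terms of $\lambda$, and it never fails if $\lambda\ge\lambda^*$.

Sections~\ref{sec:seg} and~\ref{sec:free} give the two algorithms, Section~\ref{sec:hard} proves the lower bound, and Section~\ref{sec:con} lists what remains open.

\section{The Segment Problem}\label{sec:seg}

We scale the plane so that $\lambda=1$. Let $\eps=1/k$ for an integer $k\ge2$, and let $\delta=\eps^3$.

\subsection{Preliminaries}

For an integer $c$, \emph{cell} $c$ is the interval $[c\eps,(c+1)\eps]$. A \emph{placement} of sensor $i$ is a position within distance $1$ of $p_i$ at which its disk meets the axis. In the on-axis model, the position must itself be on the axis. The intersection of the disk with the axis is the \emph{chord} of the placement. We discard sensors that have no placement.

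The \emph{window} of a sensor is the set of cells containing the abscissa of one of its placements. The placements form a convex set, so a window consists of at most $2k+2$ consecutive cells. A sensor is \emph{small} if $2r_i\le\delta$, and \emph{large} otherwise. We form two kinds of \emph{items}.
\begin{itemize}
\item Each large sensor $i$ is an item. For a cell $c$ of its window, let $\ell(i,c)$ be the larger of $\delta$ and the length of the longest chord centered in $c$.
\item For each window $w$, we split the small sensors with window $w$ into \emph{packets} of total diameter in $[\delta,2\delta]$, and at most one shorter packet. Each packet $i$ is an item with window $w$, and $\ell(i,c)$ is its total diameter for every $c\in w$.
\end{itemize}
Let $\ell'(i,c)$ be the maximum of $\ell(i,c')$ over the cells $c'$ in the window of $i$ with $|c-c'|\le37$. For each item, it is defined on at most $K=2k+76$ consecutive cells.

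A \emph{cell cover} selects some items and gives each selected item $i$ a cell $c$ and an interval of length $\ell'(i,c)$ centered in $c$, so that these intervals cover $[0,L]$.

\begin{lemma}\label{lem:sound}
A cell cover yields a solution with movement at most $1+39\eps$.
\end{lemma}
\begin{proof}
Let item $i$ have cell $c$, and let $c'$ attain $\ell'(i,c)$.

If $i$ is a large sensor, move it to its best placement over $c'$. Then move it toward the axis by $\eps$, stopping if it reaches the axis. Its chord does not shrink, and now has length at least $\min\{2r_i,2\eps\}\ge\delta$. A horizontal move of at most $38\eps$ makes it cover its interval.

If $i$ is a packet, move each member to a placement over $c'$ and then onto the axis. Line the members up along the interval. This costs at most $1+\delta/2+38\eps+\delta\le1+39\eps$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\lambda^*\le1$, then a cell cover exists.
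\end{lemma}
\begin{proof}
Take a solution with movement at most $1$. Cut $[0,L]$ into consecutive \emph{portions} of positive length, each contained in the chord of a different sensor. For a window $w$, let $F_w(x)$ be the total length within $[0,x]$ of the portions of small sensors with window $w$. Choose packets of $w$ until their total length reaches $F_w(L)$, and trim the last one so that the total is exactly $F_w(L)$.

We scan the portions from left to right and build a list. The portion of a large sensor is appended as it is. At a portion $[x',x]$ of a small sensor with window $w$, we append further chosen packets of $w$, if necessary, until those appended so far have total length at least $F_w(x)$. The final list has length $L$. We lay it out starting from $0$.

After the portion ending at $x$, the list has length $x+\sum_we_w$, where $0\le e_w\le2\delta$. Moreover, $e_w=0$ unless $0<F_w(x)<F_w(L)$. In that case $w$ contains one of the at most two cells within distance $\delta/2$ of $x$. There are at most $2(2k+2)^2\le18k^2$ such windows, so $\sum_we_w\le36\eps$.

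Thus the portion of a large sensor is shifted by at most $36\eps$, and we shift its chord by the same amount. A packet appended at $[x',x]$ starts in $[x',x+36\eps]$. At its full length, its center is within $36\eps+3\delta/2\le37\eps$ of the abscissa of the small sensor that covered $[x',x]$, and this abscissa lies in the window of the packet. Enlarging each interval about its center to the length given by $\ell'$ produces a cell cover.
\end{proof}

\subsection{The Algorithm}

\begin{lemma}\label{lem:top}
There is $M=O(k^3)$ with the following property. For each cell $c$, keep only the $M$ items with the largest $\ell'(\cdot,c)$. If a cell cover exists, then there is one that assigns only kept items to each cell.
\end{lemma}
\begin{proof}
Take an inclusion-minimal cell cover and sort its intervals by their centers. By minimality, the odd-numbered intervals are pairwise disjoint, and so are the even-numbered ones.

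Fix a cell $c$. The cells $c-K,\dots,c+K$ have total length $O(1)$, so they receive $O(1/\delta)$ intervals of length at least $\delta$. They receive $O(k^2)$ shorter intervals, since each window has at most one short packet. Let $M=O(k^3)$ bound the total.

Suppose that an item $i$ assigned to $c$ is not kept there. Any selected item that is kept at $c$ is assigned within $K$ cells of $c$. Hence at most $M-1$ of the $M$ kept items are selected. Replace $i$ by an unselected one, with the same center. The interval does not shrink, and the number of items in each cell is unchanged. Repeating this step proves the lemma.
\end{proof}

We process the $O(nK)$ cells that have kept items from left to right. A \emph{state} is the set $X$ of items that have been used and are kept at the current cell or a later one. For each state, we store the largest $R$ such that $[0,R]$ has been covered. Initially $X=\emptyset$ and $R=0$.

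At cell $c$, we may repeatedly add a kept item $i\notin X$. Its center is
\[
z=\min\{R+\ell'(i,c)/2,\ (c+1)\eps\}.
\]
The step is allowed if $z\ge c\eps$, and it replaces $R$ by $\max\{R,\ z+\ell'(i,c)/2\}$. We succeed when $R\ge L$.

A successful sequence of steps is a cell cover. Conversely, a larger $R$ never forbids a step or worsens its result. So a minimal cell cover by kept items, read in the order of its centers, gives a successful sequence.

Each member of $X$ is kept at one of the last $K$ cells, so there are at most $2^{KM}=2^{O(k^4)}$ states per cell. Including sorting, the procedure takes $2^{O(k^4)}n\log n$ time. By Lemmas~\ref{lem:sound}--\ref{lem:top}, it is a decision procedure with movement $(1+39\eps)\lambda$.

A binary search over the powers of $1+\eps$ finds a value $\lambda$ at which the procedure succeeds, while $\lambda/(1+\eps)$ is known to be below $\lambda^*$. This takes $O(\log(\eps^{-1}\log U))$ calls. Rescaling $\eps$ gives our first result.

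\begin{theorem}\label{thm:seg}
In both models and for arbitrary ranges, a solution of the segment problem with movement at most $(1+\eps)\lambda^*$ can be computed in $2^{O(1/\eps^4)}\,n\log n\log\log U$ time.
\end{theorem}

\section{The Free-Form Problem}\label{sec:free}

Again we scale so that $\lambda=1$. We assume $\lambda^*\le1$ and show how to construct a solution.

\subsection{Preliminaries}

A \emph{chain} is a sequence of distinct sensors, with positions, such that consecutive disks intersect, the first disk meets $A$, and the last meets $A'$. The sensors form a barrier if and only if they contain a chain. Let $D=\sum_i2r_i$ and $\mu=1/D^2$.

\begin{lemma}\label{lem:slack}
Given a chain with movement at most $1$, the same sequence has positions with movement at most $3$ for which one of the following holds.
\begin{description}
\item[(a)] The sensors lie on a horizontal segment from $A$ to $A'$ and cover it.
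\item[(b)] The sensors have total diameter greater than $1$, and they still form a chain when all ranges are multiplied by $1-\mu$.
\end{description}
\end{lemma}
\begin{proof}
Let the positions be $q_1,\dots,q_m$. Choose $q_0\in A$ in the first disk and $q_{m+1}\in A'$ in the last. The length $\ell$ of the polygonal path $q_0\cdots q_{m+1}$ is at most the total diameter of the chain. Put $e=\ell-L$.

If $q_t$ is reached after arc length $a$, let $q_t^*=q_0+(aL/\ell,0)$. The abscissae of $q_t$ and $q_t^*$ both lie in $[a-e,a]$. Their ordinates differ by at most $\sqrt{\ell^2-L^2}\le\sqrt{2\ell e}$. Hence $|q_t-q_t^*|\le2\sqrt{\ell e}$.

If $\ell e\le1$, the positions $q_t^*$ satisfy (a). Otherwise $\ell>1$, and we move each $q_t$ a fraction $\theta=1/\sqrt{\ell e}$ of the way to $q_t^*$. The two ends stay on the terminals. The length of every edge is multiplied by at most $1-\theta e/\ell$, and $\theta e/\ell=\sqrt{\ell e}/\ell^2>\mu$. This gives (b).
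\end{proof}

In case (a), Theorem~\ref{thm:seg} gives movement $O(1)$. If the terminals are lines, we apply it to the $n$ horizontal segments at the initial heights of the sensors; one of these can be covered with movement at most $6$. We always try these solutions, and from now on we assume case (b) for a fixed optimal chain.

\subsection{The Case of Small Ranges}\label{sec:small}

Suppose that $2r_i\le1$ for every $i$. Then $1/n^2\le\mu<1$.

Partition the plane into unit squares. The \emph{mass} of a square is the total diameter of the sensors that start in it. Let $\zeta=\mu/1000$. A \emph{grid point} has its ordinate in $\zeta\mathbb{Z}$ and its abscissa in $\zeta\mathbb{Z}\cup\{L\}$.

A \emph{leg} is a directed segment between grid points, together with amounts that it \emph{draws} from nonempty squares within distance $5$ of its start. These amounts are multiples of $\zeta$. Their sum, the \emph{mass} of the leg, must lie in $[1/4,1]$ and be at least the length of the segment.

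Let $\Lambda=1000$. An \emph{itinerary} is a sequence of legs forming a curve from $A$ to $A'$, in which no $\Lambda$ or fewer consecutive legs together draw more from a square than its mass.

\begin{lemma}
An itinerary exists and can be found in polynomial time.
\end{lemma}
\begin{proof}
Take the chain of Lemma~\ref{lem:slack}(b), with its reduced ranges. Choose a point in each intersection of consecutive disks, and a point of each terminal in the corresponding end disk. This gives a polygonal curve with one edge per sensor. The edge of sensor $i$ has length at most $(1-\mu)2r_i$ and lies within distance $3.5$ of $p_i$.

Traverse this edge in time $2r_i$. The total time exceeds $1$, so we can divide it into periods of equal duration $\tau\in(1/2,1]$. Each period draws from each square the time it spends on edges of sensors from that square. Altogether, no square is overdrawn.

Round the amounts down to multiples of $\zeta$. Round the ends of the periods to grid points, keeping the two ends of the curve on the terminals. At most $144$ squares lie within distance $5$ of a point. Each period therefore retains mass at least $\tau-144\zeta\ge1/4$, and its ends are at distance at most $(1-\mu)\tau+2\zeta\le\tau-144\zeta$. So the periods form an itinerary.

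There are $n^{O(1)}$ legs. We find an itinerary by a graph search whose states record the last $\Lambda$ legs.
\end{proof}

\begin{lemma}\label{lem:small}
An itinerary can be converted in polynomial time into a solution with movement $O(1)$.
\end{lemma}
\begin{proof}
Two legs \emph{conflict} if they draw from a common square. Their starts are then less than $12$ apart. We scan the legs in order and keep them until we reach a leg $u$ that conflicts with a leg $j\ge u+\Lambda$.

Let $S$ consist of two sequences of consecutive legs. The first is the shortest one that ends with leg $j-1$ and has mass at least $50$. The second is the shortest one that starts with leg $j$ and has mass at least $50$; if there is none, it consists of all legs from $j$ on. Each has at most $200$ legs, so $S$ lies after $u$.

Let $v$ be the last leg that belongs to $S$ or conflicts with a leg of $S$. Replace the legs $u,\dots,v$ by one segment, a \emph{bridge}, and give it everything drawn by $S$. Resume the scan at leg $v+1$.

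The bridge has length at most $12+51+12+1=76$. If the second sequence has mass at least $50$, the bridge receives at least $100$. If it has mass $f<50$, then $v$ is the final leg, the bridge has length at most $12+f$, and it receives at least $50+f$. We thus obtain a curve from $A$ to $A'$ whose \emph{pieces}, the kept legs and the bridges, each draw at least their length.

Call a leg \emph{active} if it is kept or belongs to one of the sets $S$. Consider the first active leg $i$ that draws from a square $Q$.
\begin{itemize}
\item If $i$ is kept, then no leg from $i+\Lambda$ on draws from $Q$.
\item If $i\in S$, then no leg after the corresponding $v$ draws from $Q$, so all active legs that draw from $Q$ are in $S$.
\end{itemize}
In both cases, the active legs that draw from $Q$ lie among $\Lambda$ consecutive legs. Hence the pieces do not overdraw $Q$, and those that draw from it lie among $\Lambda$ consecutive pieces.

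Reduce the amounts so that each piece draws exactly its length. Let $y_Q$ be the total now drawn from $Q$. Sort the squares with $y_Q>0$ by the first piece that draws from them, and assign them consecutive arcs of the curve of lengths $y_Q$.

Suppose that the first piece for $Q$ is piece $h$. The earlier pieces draw only from earlier squares, so the arc of $Q$ starts no earlier than piece $h$. The squares up to $Q$ supply only pieces before piece $h+\Lambda$, so the arc ends no later than the start of that piece. The arc therefore lies within distance $O(1)$ of $Q$.

The sensors of $Q$ have total diameter at least $y_Q$, and a sensor at the midpoint of a subarc of length at most $2r_i$ covers that subarc. So they cover the arc of $Q$ with movement $O(1)$.
\end{proof}

\subsection{The Case of Large Ranges}\label{sec:large}

Let $r$ be the smallest range, put $\sigma=r/(1000\rho^2)$, and suppose that $\sigma\ge300$.

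\subsubsection{Turns and Runs}

Let $H$ be the graph on the sensors in which $uv$ is an edge if $|p_u-p_v|\le r_u+r_v+2$. The optimal chain is a simple path in $H$.

A \emph{turn} at $v$ is a path $u,v,w$ with $u\ne w$. It is \emph{loose} if
\[
|p_u-p_w|\le r_u+2r_v+r_w-\sigma .
\]
In particular, a turn is loose if $uw$ is an edge. A turn is \emph{straight} if it is not loose and neither of its edges lies in a triangle of $H$. Its two edges are then \emph{partners} at $v$. A turn that is not straight is a \emph{break}.

\begin{lemma}\label{lem:partner}
An edge has at most one partner at each of its ends.
\end{lemma}
\begin{proof}
Suppose that the turn $u,v,w$ is not loose. Let $a=|p_u-p_v|$, $b=|p_w-p_v|$, and $c=|p_u-p_w|$. Then $a+b-c\le\sigma+4\le2\sigma$. Also $a\ge c-b\ge r_u+r_v-\sigma-2\ge r$, and likewise $b\ge r$. The unit vectors $e_u,e_w$ from $p_v$ toward $p_u,p_w$ satisfy
\[
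|e_u+e_w|^2=\frac{(a+b)^2-c^2}{ab}\le4\sigma\Big(\frac1a+\frac1b\Big)\le\frac{8\sigma}{r}<\Big(\frac{0.09}{\rho}\Big)^2 .
\]
For the point $z=p_v-(r_v+r)e_w$, it follows that
\[
|p_u-z|\le|a-r_v-r|+(r_v+r)\,|e_u+e_w|\le(r_u-r+\sigma+2)+0.18r\le r_u .
\]
The point $z$ depends only on $v$ and $w$. If $vw$ had two partners $uv$ and $u'v$, the initial disks of $u$ and $u'$ would both contain $z$. Then $u,u',v$ would be a triangle, a contradiction.
\end{proof}

A \emph{run} is a simple path with at least one edge, all of whose turns are straight. By Lemma~\ref{lem:partner}, it is determined by its first directed edge and its length. So there are $O(n^3)$ runs.

For each run, we look for positions with movement at most $2$ at which consecutive disks intersect. This is a convex feasibility problem. If movement $1$ suffices, contracting such a solution toward its first sensor by the factor $1-1/(2D)$ leaves slack $(nU)^{-O(1)}$ in every constraint. The ellipsoid method \cite{GLS} then finds a solution in polynomial time.

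Call a run \emph{certified} if it is a subpath, in either direction, of a run for which a solution was found. Every single edge is certified, and so is every run of the optimal chain. The \emph{weight} of a run is the least number of certified runs whose concatenation it is.

If the optimal chain has no break, it is a single sensor or a single run. For each such sequence, we solve the convex problem with the terminal constraints added and with movement bound $4$. Lemma~\ref{lem:slack}(b) provides the necessary slack, so we find a solution. It remains to treat an optimal chain with a break.

\subsubsection{Finding a Path with Light Runs}

We try all choices for the first edge and the last edge of the optimal chain. Let $s$ and $t$ be its end sensors; their initial disks are within distance $1$ of $A$ and $A'$, respectively. Delete all other edges at $s$ and $t$, and call the resulting graph $G$. Straight turns and certified runs keep the meaning they have in $H$.

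\begin{lemma}\label{lem:path}
Suppose that $G$ has a simple $s$--$t$ path with a break, all of whose runs are certified. Then we can find in polynomial time a simple $s$--$t$ path with a break, all of whose runs have weight at most $6$.
\end{lemma}
\begin{proof}
Call a simple path \emph{light} if all its runs have weight at most $6$. A subgraph $K$ is a \emph{block} if it has the following property.
\begin{quote}
For any distinct vertices $y,y'$ of $K$ and any edges $f,f'$ of $G$, there is a light path in $K$ from $y$ to $y'$ that does not start with $f$, and that either does not end with $f'$ or has a last maximal run of weight at most $2$.
\end{quote}
Consequently, among the light $y$--$y'$ paths in $K$ that do not start with $f$, either one has a last maximal run of weight at most $2$, or two have different last edges.

We maintain a collection of edge-disjoint blocks, initially empty, that contain neither $s$ nor $t$. An edge in none of them is \emph{plain}. The graph $G^+$ consists of the vertices of $G$, the plain edges, and, for each block, a new \emph{hub} joined to all vertices of that block. We maintain that the hub edges form a forest. Its components, including isolated vertices, are called \emph{trees}.

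\medskip\noindent\emph{Expanding a path.}
Consider a simple path in $G^+$ between two vertices of $G$, through the hubs of $K_1,\dots,K_j$ in this order. Call it \emph{clean} if it satisfies three conditions:
\begin{itemize}
\item each $K_h$ contains no vertex of the path except the two neighbors of its hub;
\item no two of these blocks share a vertex off the path;
\item all its runs of plain edges have weight at most $2$.
\end{itemize}
Replacing each passage through a hub by a simple path in its block then gives a simple path in $G$.

We claim that, for any $0\le i\le j$, this can be done so that the result is light, enters each of $K_1,\dots,K_i$ with a break, and leaves each of $K_{i+1},\dots,K_j$ with a break. At an end of the whole path, a break is understood as avoiding one prescribed edge.

Choose the paths in $K_1,\dots,K_i$ in this order, each time forbidding the partner of the preceding edge. Treat $K_j,\dots,K_{i+1}$ in the same way from the other end. There are three possibilities for what follows a block in the direction of processing.
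\begin{itemize}
\item A plain edge follows. We take its partner as $f'$. Then there is a break at the junction, or the block contributes weight at most $2$ to the run through it.
\item A block of the same group follows. That block supplies a break.
\item The two blocks are $K_i$ and $K_{i+1}$, and they share a vertex. We choose their paths together. If one of them offers two different edges at that vertex, we obtain a break. Otherwise both offer an end run of weight at most $2$.
\end{itemize}
Every run now lies within the path chosen in one block, or consists of at most three parts of weight at most $2$ each. This proves the claim.

\medskip\noindent\emph{The search.}
An $s$--$t$ walk in $G^+$ is \emph{legal} if it never immediately reverses an edge, each maximal stretch of plain edges with straight turns is a certified run, and the whole walk is not a single run. A legal walk exists: take the path in the hypothesis and send each maximal subpath within one block through the hub of that block. We find one by a graph search whose state is the current run or the last hub edge, together with one bit for the last condition. Since $s$ and $t$ have degree one, they occur only at the ends of the walk.

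Between consecutive plain edges, a legal walk follows a simple path in a tree. Suppose that no plain edge leads it into a tree that it has already visited. Then it is a simple path that meets each tree in at most one subpath. It is clean, since a violation of the first two conditions would close a cycle of hub edges. We expand it with $i=j$. If it passes a hub, the result has a break where it enters $K_1$. If not, it has a break because it is not a single run. In this case we are done.

Otherwise, consider the first plain edge that leads into a visited tree, possibly the current one. Take the part of the walk since it left that tree, and close it up by a path in the tree. This gives a simple cycle $Z$ that contains a plain edge and meets each tree in at most one subpath. Its runs of plain edges have weight at most $2$, since two runs of the walk can merge only where we closed the cycle.

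Let $K$ be the union of the plain edges of $Z$ and the blocks whose hubs lie on $Z$. We replace these blocks by $K$. The hub edges still form a forest, since we merge one connected part from each of several trees. The number of plain edges decreases. So it remains to show that $K$ is a block.

\medskip\noindent\emph{The new block.}
Let $y,y',f,f'$ be given. If $y$ and $y'$ lie in a common old block of $Z$, we use the property of that block. Assume that they do not.

Each of $y,y'$ lies on $Z$, or lies off $Z$ in exactly one of its blocks. In the latter case, we attach it to $Z$ by its hub edge. The two directions around $Z$ give two paths from $y$ to $y'$. Both are clean, with one exception: if $y$ and $y'$ lie off $Z$ in two blocks that share a vertex, only the path through that vertex is clean. In that case this path starts and ends with hub edges.

Suppose that one of the two paths is clean, does not start with $f$, and does not end with $f'$. Expand it, putting its first block in the first group if it starts with a hub edge, and its last block in the second group if it ends with one. These are different blocks, since $y$ and $y'$ share none. The result is light, does not start with $f$, and does not end with $f'$.

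Otherwise, $f$ and $f'$ are plain, one of the two paths starts with $f$, and the other ends with $f'$. Expand the latter with $i=0$. The result is light and does not contain $f$. It leaves every block with a break, so its last maximal run is plain and has weight at most $2$. Hence $K$ is a block.
\end{proof}

\subsubsection{Placing the Sensors}

A break may be due to a triangle and not be loose. We first turn triangles into loose turns.

\begin{lemma}\label{lem:loose}
From the path $P$ of Lemma~\ref{lem:path}, we can compute a simple $s$--$t$ path $P'$ in $H$ that has a loose turn, and in which every subpath without loose turns is a concatenation of at most $9$ certified runs.
\end{lemma}
\begin{proof}
Copy $P$ up to the first vertex $u$ that lies in a triangle with a later vertex of $P$. Let $b$ be the last vertex of $P$ that lies in a triangle with $u$, and let $c$ be the third vertex of such a triangle.

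If $b=t$, finish with $u,c,b$. Otherwise, let $w$ be the last vertex of $P$ adjacent to $b$ or $c$. It comes after $b$, whereas $c$ does not. Continue with $u,c,b,w$ or with $u,b,c,w$, whichever is a path of $H$, and resume copying at $w$. The turn at the vertex following $u$ is loose, because its two neighbors are adjacent.

To see that $P'$ is simple, we must check that $c$ has not been used before. It is not a copied vertex that we passed over, because it lies in a triangle with the later vertex $b$. It is not the vertex $u$ of an earlier step, by the choice of that step's $b$. It is not the vertex $b$ or $c$ of an earlier step, by the choice of that step's $w$.

If no step occurs, no edge of $P$ lies in a triangle, so the break of $P$ is loose. In any case, the copied parts contain no edge of a triangle, so their turns are straight or loose. A subpath of $P'$ without loose turns therefore consists of at most one run of $P$ and at most three further edges.
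\end{proof}

\begin{lemma}\label{lem:large}
The sensors of $P'$ can be made into a chain with movement $O(\rho^3)$.
\end{lemma}
\begin{proof}
Choose a maximal set $J$ of vertices at which $P'$ has a loose turn, no two of them consecutive. Removing $J$ leaves at least two subpaths. By maximality, none of them has a loose turn, so each is a single vertex or a concatenation of at most $9$ certified runs.

Place each of these runs according to its certificate. Within a subpath, translate each run so that it agrees with the preceding one at their common sensor. The movement is at most $2+8\cdot4=34$. Then translate the first and last subpaths by at most $35$, so that they meet the terminals. Every sensor $u$ of $P'$ outside $J$ now has a position $q_u$ with $|q_u-p_u|\le70$.

Let $v\in J$ have neighbors $u$ and $w$. The turn is loose and $\sigma\ge300$, so
\[
|q_u-q_w|\le r_u+2r_v+r_w-\sigma/2 .
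\]
Hence some point $z$ of the segment $q_uq_w$ satisfies $|z-q_x|\le r_x+r_v-\sigma/4$ for both $x\in\{u,w\}$. Also $|p_v-q_x|\le r_x+r_v+72$ for both. Move $v$ a fraction $288/\sigma$ of the way from $p_v$ to $z$. By convexity, its disk meets the disks of both neighbors. The length of this move is $O(\rho r/\sigma)=O(\rho^3)$.
\end{proof}

\subsection{The Optimization Version}

We return to the original scale and let $\lambda\ge\lambda^*$. Applying Section~\ref{sec:small} with $\max\{\lambda,2r_{\max}\}$ in place of $\lambda$ gives movement $O(\lambda+r_{\max})$. If $r<3\cdot10^5\rho^2\lambda$, this is also $O(\rho^3\lambda)$. Otherwise, Section~\ref{sec:large} gives movement $O(\rho^3\lambda)$. We try the $O(\log U)$ relevant powers of two for $\lambda$ and return the best solution found.

\begin{theorem}\label{thm:free}
A solution of the free-form problem with movement $O(\min\{\rho^3\lambda^*,\ \lambda^*+r_{\max}\})$ can be computed in time polynomial in $n$ and $\log U$. In particular, the problem has a constant-factor approximation when the ranges have bounded ratio.
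\end{theorem}

\section{The Hardness of the Free-Form Problem}\label{sec:hard}

We use an intermediate problem. Its input is a plane graph with vertices $s,t$ on the outer face, together with pairwise disjoint curves called \emph{links}. Each link joins interior points of two edges and otherwise avoids the graph. An $s$--$t$ path is \emph{valid} if it uses at most one of the two edges of every link.

\begin{lemma}\label{lem:links}
It is NP-hard to decide whether a valid path exists.
\end{lemma}
\begin{proof}
We reduce from planar monotone 3-SAT, which is NP-complete \cite{BK}. Each clause has at most three literals, which are all positive or all negative. The incidence graph is drawn without crossings, with the variables on a horizontal line, the positive clauses above it, and the negative clauses below it.

We may assume that the drawing is polygonal, that its vertices have distinct abscissae, and that the edges at each clause all leave toward the line. Draw an $x$-monotone polygonal curve from a far left point $s$ to a far right point $t$. Let it pass horizontally through every vertex and cross edges only transversally.

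Near each variable and each crossing, replace the curve by two parallel edges, an upper and a lower one. Taking the lower edge at a variable means setting it to true.

Near each clause, replace the curve by a gadget with one \emph{literal edge} per literal, all exposed on the side of the incidence edges. For one literal, the gadget is a single edge. To add a literal edge $e$ to a gadget $\Gamma$, put $\Gamma$ in parallel with a new edge $e_1$, followed in series by $e$ in parallel with a new edge $e_2$. Draw $e_1$ and $e_2$ on the far side and link them. By induction, a valid path must use some literal edge of the gadget, and it can use any prescribed one and no other.

The curve cuts the incidence edges into pieces. Each piece becomes a link. At a variable or a crossing, it attaches to the upper or lower edge according to its side. At a clause, it attaches to the corresponding literal edge.

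Suppose that a valid path uses a literal edge. At each successive crossing along the incidence edge, it is then forced to use the side leading to the variable. The last link forces the literal to be true. So the formula is satisfiable.

Conversely, given a satisfying assignment, select one true literal in each clause. At the crossings of a selected incidence edge, use the side leading to the variable. At all other crossings, use the side leading to the clause. This gives a valid path.
\end{proof}

\begin{theorem}\label{thm:hard}
For both kinds of terminals, it is NP-hard to approximate the free-form problem within a factor of $1.11$, even if all ranges are equal.
\end{theorem}
\begin{proof}
Take the graph constructed in Lemma~\ref{lem:links}. By inserting edges and subdividing, we may assume that all degrees are at most three and that each edge has at most one link. Pull the two edges of each link together along the link, and merge their midpoints into a vertex of degree four, a \emph{switch}. The two halves of each original edge form a \emph{pair}, and they are consecutive around the switch.

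Take an orthogonal grid drawing of polynomial size with this embedding \cite{Ta}. Extend $s$ and $t$ outward so that they are the unique leftmost and rightmost points and have equal height. They determine the terminals. Let every range be $r=10003$, and scale the drawing by $1000r$.

At each switch, place one sensor at the center. Place four \emph{port} sensors at distance $2r+179$ from it, in the directions $(\pm\frac45,\pm\frac35)$; these are integer points. Reroute the four edges near the switch so that they arrive radially at the ports, stay at least $2.4r$ apart, and have one pair on the left and one on the right. Along every edge, including its ends, place sensors at integer points about $r/2$ apart.

Suppose that a valid path exists. At each switch on it, move the central sensor horizontally by $100$ toward the pair that is used. Its distance from each of these two ports becomes
\[
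\sqrt{(2r+99)^2+60^2}\le2r+100 .
\]
Moving these ports toward it by $100$ closes both gaps. Thus $\lambda^*\le100$.

Now suppose that there is a chain with movement at most $111$. Two disks can meet only along a common edge, near a common ordinary vertex, or as a central sensor and one of its ports. The directions $e,e'$ of two ports from different pairs satisfy $|e+e'|\le6/5$. After the moves, their distances from the central sensor therefore add up to at least
\[
2(2r+179)-2\cdot111-\tfrac65\cdot111>4r .
\]
So the central sensor cannot meet both. A chain uses this sensor at most once, and hence passes each switch at most once and within one pair. It follows that a valid path exists. It is thus NP-hard to distinguish $\lambda^*\le100$ from $\lambda^*>111$.
\end{proof}

\section{Conclusions}\label{sec:con}

In the plane, the shape of the barrier governs how well the maximum movement can be approximated. A prescribed segment admits a near-linear-time approximation scheme for arbitrary ranges. A barrier of arbitrary shape admits a constant factor for ranges of bounded ratio, but no approximation scheme unless $\mathrm{P}=\mathrm{NP}$.

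We have not obtained a constant factor for the free-form problem when the ranges vary without bound and $\lambda^*$ is much smaller than $r_{\max}$. The obstacle is Lemma~\ref{lem:partner}: many small disjoint disks can touch a large disk from almost the same direction. Also, the constant and the exponent in Theorem~\ref{thm:free} are very large, and we have not tried to reduce them. A practical algorithm would be of interest, as would an extension to closed barriers around a given region.

\end{document}
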